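\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}

\title{On squared norms in fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Etingof, Nikshych and Ostrik that
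the squared norms of simple objects and the global dimension of a complex
fusion category are positive. The proof compares two pairings between
$\Hom(Z,X\otimes Y)$ and $\Hom(X\otimes Y,Z)$. Frobenius reciprocity
interchanges them, while the duality functor, which is a composite of three
reciprocities, preserves them. Hence their ratio is an involution, and the
theorem follows by taking its trace.
\end{abstract}

\maketitle

\section{Introduction}

We fix an algebraically closed field $k$ of characteristic zero and a
\emph{fusion category} $\mC$ over $k$. Thus $\mC$ is $k$-linear, monoidal,
rigid and semisimple, its morphism spaces are finite dimensional, its unit
object $\one$ is simple, and it has a finite set $\Irr(\mC)$ of
representatives of simple objects. No pivotal structure is assumed.

M\"uger \cite{Mu} attached to each simple object $V$ a scalar $|V|^2$. The
sum of these scalars is the global dimension of $\mC$. The main theorem of
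\cite{ENO1} says that over $\CC$ they are positive. It is the reason why the
Drinfeld center of a fusion category in characteristic zero is always
semisimple, and why Ocneanu rigidity holds without further hypotheses.

The proofs known to us begin by trivializing the quadruple dual functor. In
\cite{ENO1} this is done with weak Hopf algebras, and in \cite{ENO2,EGNO}
with Hopf bimodules. The simplest one is Bartlett's \cite{B1,B2}, which uses
a string diagram argument of Hagge and Hong \cite{HH}. In each case one
obtains involutions on the spaces $\Hom(Z,X\otimes Y)$, and then has to show
that their traces satisfy a product formula and a symmetry relation.

Our aim is to replace these three arguments by one. We define the operator
in question as the ratio of two pairings, so that the product formula is
immediate. The one thing to check is that Frobenius reciprocity interchanges
the pairings, and this is seen by writing down their definitions.
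Involutivity then follows because the number three is odd, and the symmetry
relation comes with it.

Section 2 contains the definitions, the statements, and a more precise
comparison with earlier work. In Section 3 we introduce the two pairings and
show that their ratio is an involution. In Section 4 we deduce the main
theorem. There we also recover the theorem on the quadruple dual as a
by-product, and say what remains true in positive characteristic.

We rely only on Mac Lane's strictness theorem and on the formal properties
of duals in a monoidal category, which are recalled below; see
\cite[Sections 2.8, 2.10]{EGNO}.

\section{Results on squared norms and global dimensions}

\subsection{Duals}

We take $\mC$ to be strict and write $XY$ for the object $X\otimes Y$. For
morphisms, juxtaposition means composition. Endomorphisms of a simple object
are identified with scalars.

The dual $X^*$ comes with morphisms $\ev_X:X^*X\to\one$ and
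$\coev_X:\one\to XX^*$ satisfying the zigzag identities. These data are
unique up to a unique isomorphism. The dual of $f:A\to B$ is
\begin{equation}\label{dual}
f^*=(\ev_B\otimes 1_{A^*})(1_{B^*}\otimes f\otimes 1_{A^*})
(1_{B^*}\otimes\coev_A).
\end{equation}
We identify $\one^*$ with $\one$, and $(XY)^*$ with $Y^*X^*$ by means of
\begin{equation}\label{evprod}
\ev_{XY}=\ev_Y(1_{Y^*}\otimes\ev_X\otimes 1_Y).
\end{equation}
Then $*$ is a $k$-linear anti-equivalence which reverses tensor products.

Let $X,Y$ be simple. We have $\Hom(YX,\one)\cong\Hom(Y,X^*)$ and
$\Hom(\one,XY)\cong\Hom(X^*,Y)$. So the multiplicity of $\one$ in each of
$YX$ and $XY$ is $1$ if $Y\cong X^*$, and $0$ otherwise. Since $\one$ occurs
in $X^*X$, it follows that there is an isomorphism $a_X:X\to X^{**}$. Put
\[
\ev'_X=\ev_{X^*}(a_X\otimes 1):XX^*\to\one,\qquad
\coev'_X=(1\otimes a_X^{-1})\,\coev_{X^*}:\one\to X^*X.
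\]
This pair also satisfies the zigzag identities, so $X^*$ is now a dual of
$X$ on both sides.

\subsection{The main theorem}

\begin{definition}[\cite{Mu,ENO1}]
The \emph{squared norm} of a simple object $X$ is
\begin{equation}\label{norm}
|X|^2=(\ev'_X\,\coev_X)\cdot(\ev_X\,\coev'_X)\in k.
\end{equation}
The \emph{global dimension} of $\mC$ is
$\dim(\mC)=\sum_{X\in\Irr(\mC)}|X|^2$.
\end{definition}

In the notation $\Tr_X(b)=\ev_{X^*}(b\otimes 1)\coev_X$ of \cite{ENO1}, the
two factors in \eqref{norm} are $\Tr_X(a_X)$ and $\Tr_{X^*}((a_X^{-1})^*)$.
Each is a composite of two nonzero morphisms through an object containing
$\one$ exactly once. Hence $|X|^2\ne0$. Clearly $|\one|^2=1$.

Rescaling $a_X$ multiplies the two factors by mutually inverse scalars. By
uniqueness of duals, $|X|^2$ may therefore be computed from any two-sided
dual of $X$ and its four structure morphisms. The same four morphisms make
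$X$ a two-sided dual of $X^*$, so $|X^*|^2=|X|^2$.

The following is \cite[Theorem 2.3]{ENO1}, together with the strengthening
given in \cite[Remark 2.5]{ENO1}.

\begin{theorem}\label{main}
For every simple object $V$ of $\mC$, the scalar $|V|^2$ is an algebraic
integer whose conjugates in $\CC$ are all real and positive. Moreover,
$\dim(\mC)\neq0$. If $k=\CC$, then $|V|^2>0$ and $\dim(\mC)\ge1$, with
equality only when $\one$ is the sole simple object.
\end{theorem}

Theorem \ref{main} is proved in Section \ref{pfmain}. The same method gives
\cite[Theorem 2.6]{ENO1}, which we do not need for Theorem \ref{main}:

\begin{proposition}\label{four}
The tensor functors $\Id$ and $****$ on $\mC$ are isomorphic.
\end{proposition}

Proposition \ref{four} is proved in Section \ref{pffour}.

\begin{remark}
Several ingredients below are due to others. The normalization \eqref{loops}
is Bartlett's root choice and pairing convention \cite{B2}; compare
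\cite{HH}. Closing an endomorphism of $XY$ on both sides, as in Lemma
\ref{phi}, is a familiar device from \cite{LR,HH}. The factorization of the
dual into partial duals appears in \cite{FG}. Our operator $T$ turns out to
be the operator $b$ of \cite[Section 3.1]{ENO1}, called the pivotal operator
in \cite{B2}, so Corollary \ref{invol} and the identities \eqref{product},
\eqref{symm} are known statements. The eigenvalue argument that finishes the
proof is that of \cite{ENO1}. What we believe to be new is the derivation of
these statements from the interchange of two pairings, and in particular the
parity proof of Corollary \ref{invol}.
\end{remark}

\section{Two pairings and Frobenius reciprocity}

In this section $X,Y,Z$ are simple objects. Choose square roots $d_X$ of the
scalars $|X|^2$, depending only on the isomorphism class of $X$, so that
$d_{X^*}=d_X$. They are nonzero. After rescaling $a_X$, we have
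\begin{equation}\label{loops}
\ev'_X\,\coev_X=\ev_X\,\coev'_X=d_X .
\end{equation}

\subsection{The definition}

Choose simple objects $X',Y'$ and morphisms
\[
\one\xrightarrow{\ i\ }X'X\xrightarrow{\ p\ }\one,\qquad
\one\xrightarrow{\ j\ }YY'\xrightarrow{\ q\ }\one
\]
with $pi=qj=1$. For $h\in\End(XY)$, consider the two scalars
\begin{equation}\label{closures}
(p\otimes 1_Y)(1_{X'}\otimes h)(i\otimes 1_Y),\qquad
(1_X\otimes q)(h\otimes 1_{Y'})(1_X\otimes j).
\end{equation}

\begin{lemma}\label{phi}
The scalars \eqref{closures} have a common value $\varphi(h)$, which is
independent of the choices. One has $\varphi(1_{XY})=1$ and
$\varphi(h^*)=\varphi(h)$.
\end{lemma}

\begin{proof}
Since $qj=pi=1$, both scalars equal
$(p\otimes q)(1_{X'}\otimes h\otimes 1_{Y'})(i\otimes j)$. The first does
not involve $(Y',j,q)$ and the second does not involve $(X',i,p)$, so their
common value depends on neither. For $h=1_{XY}$ it is $1$. The functor $*$
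fixes scalars, and it turns the first expression for $h$ into the second
expression for $h^*\in\End(Y^*X^*)$, with $j=p^*$ and $q=i^*$.
\end{proof}

For $f:Z\to XY$ and $g:XY\to Z$, set
\[
\la f,g\ra=\la g,f\ra=d_Z\cdot gf,\qquad
[f,g]=[g,f]=d_Xd_Y\cdot\varphi(fg).
\]
By semisimplicity, the first of these pairings between $\Hom(Z,XY)$ and
$\Hom(XY,Z)$ is perfect. So on each of the two spaces there is a unique
linear operator $T$ such that
\[
[u,v]=\la Tu,v\ra
\]
for all $u$ in that space and all $v$ in the other. We use the same letter
$T$ for all triples $X,Y,Z$; the triple is indicated by the way the space is
written.

By Lemma \ref{phi} and the equality $d_{X^*}=d_X$, duality preserves both
pairings: $\la f^*,g^*\ra=\la f,g\ra$ and $[f^*,g^*]=[f,g]$. Hence
\begin{equation}\label{commute}
T(f^*)=(Tf)^*.
\end{equation}

\subsection{Reciprocity interchanges the pairings}

Consider the Frobenius reciprocity isomorphisms
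\begin{align*}
\lambda&:\Hom(Z,XY)\to\Hom(X^*Z,Y),&
\lambda f&=(\ev_X\otimes 1_Y)(1_{X^*}\otimes f),\\
\rho&:\Hom(XY,Z)\to\Hom(X,ZY^*),&
\rho g&=(g\otimes 1_{Y^*})(1_X\otimes\coev_Y).
\end{align*}

\begin{lemma}\label{swap}
One has $T\lambda T=\lambda$ and $T\rho T=\rho$. Thus $T$ is invertible, and
both $\lambda$ and $\rho$ intertwine $T$ with $T^{-1}$.
\end{lemma}

\begin{proof}
Let $f:Z\to XY$ and $g:XY\to Z$. Put $u=\lambda f$ and
$v=(1_{X^*}\otimes g)(\coev'_X\otimes 1_Y)$. By the zigzag identities, the
maps $f\mapsto u$ and $g\mapsto v$ are bijections onto $\Hom(X^*Z,Y)$ and
$\Hom(Y,X^*Z)$, with inverses $f=(1_X\otimes u)(\coev_X\otimes 1_Z)$ and
$g=(\ev'_X\otimes 1_Z)(1_X\otimes v)$. By \eqref{loops} and the first
expression in \eqref{closures},
\begin{align*}
uv&=(\ev_X\otimes 1_Y)(1_{X^*}\otimes fg)(\coev'_X\otimes 1_Y)
   =d_X\,\varphi(fg),\\
gf&=(\ev'_X\otimes 1_Z)(1_X\otimes vu)(\coev_X\otimes 1_Z)
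   =d_X\,\varphi(vu).
\end{align*}
Multiplying these lines by $d_Y$ and $d_Z$ respectively, we get
\begin{equation}\label{interchange}
\la u,v\ra=[f,g],\qquad [u,v]=\la f,g\ra .
\end{equation}
Using the second equality with $Tf$ in place of $f$, and then the first, we
find
\[
\la T\lambda Tf,v\ra=[\lambda Tf,v]=\la Tf,g\ra=[f,g]=\la\lambda f,v\ra .
\]
Since $v$ is arbitrary, $T\lambda T=\lambda$.

The case of $\rho$ is the mirror image. Put $u=\rho g$ and
$v=(1_X\otimes\ev'_Y)(f\otimes 1_{Y^*})$, so that
$g=(1_Z\otimes\ev_Y)(u\otimes 1_Y)$ and
$f=(v\otimes 1_Y)(1_Z\otimes\coev'_Y)$. The second expression in
\eqref{closures} gives $vu=d_Y\varphi(fg)$ and $gf=d_Y\varphi(uv)$.
Multiplying by $d_X$ and $d_Z$, we obtain \eqref{interchange} again, and
$T\rho T=\rho$ follows as before.
\end{proof}

\begin{corollary}\label{invol}
$T^2=1$ on $\Hom(Z,XY)$.
\end{corollary}

\begin{proof}
Formulas \eqref{dual} and \eqref{evprod} say that $f\mapsto f^*$ is the
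composite
\[
\Hom(Z,XY)\xrightarrow{\lambda}\Hom(X^*Z,Y)\xrightarrow{\rho}
\Hom(X^*,YZ^*)\xrightarrow{\lambda}\Hom(Y^*X^*,Z^*).
\]
Each of the three arrows inverts $T$, so $T(f^*)=(T^{-1}f)^*$. Comparing
with \eqref{commute}, we get $T=T^{-1}$.
\end{proof}

\section{Positivity and the quadruple dual}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}

Let $m_{XY}^Z$ be the trace of $T$ on $\Hom(Z,XY)$. By Corollary
\ref{invol}, it is an integer. Choose bases $f_r$ of $\Hom(Z,XY)$ and $g_r$
of $\Hom(XY,Z)$ with $g_rf_s=\delta_{rs}$. Then
\[
m_{XY}^Z\,d_Z=\sum_r\la Tf_r,g_r\ra=\sum_r[f_r,g_r]
=d_Xd_Y\,\varphi\Big(\sum_r f_rg_r\Big).
\]
Here $\sum_r f_rg_r$ is the projection of $XY$ onto its $Z$-isotypic
component. These projections add up to $1_{XY}$, so
\begin{equation}\label{product}
\sum_{Z\in\Irr(\mC)}m_{XY}^Z\,d_Z=d_Xd_Y .
\end{equation}
The operators $T$ on $\Hom(Z,XY)$ and $\Hom(XY,Z)$ are adjoint under
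$\la\ ,\ \ra$, so they have the same trace. In particular, $m_{X^*Z}^Y$ is
the trace of $T$ on $\Hom(X^*Z,Y)$. By Lemma \ref{swap}, this operator is
conjugate to $T^{-1}=T$ on $\Hom(Z,XY)$. Thus
\begin{equation}\label{symm}
m_{X^*Z}^Y=m_{XY}^Z .
\end{equation}

Let $M_X$ be the integer matrix $(m_{XY}^Z)$, with rows indexed by
$Y\in\Irr(\mC)$ and columns by $Z\in\Irr(\mC)$. Let $\mathbf d$ be the
nonzero column vector $(d_Z)$. Then \eqref{product} and \eqref{symm} read
$M_X\mathbf d=d_X\mathbf d$ and $M_{X^*}=M_X^t$. Hence
\[
M_V^tM_V\,\mathbf d=d_{V^*}d_V\,\mathbf d=|V|^2\,\mathbf d .
\]
So $|V|^2$ is a nonzero root of the characteristic polynomial of $M_V^tM_V$.
This polynomial is monic with integer coefficients, and its complex roots
are real and nonnegative. This proves the first assertion.

It follows that the squared norms generate a number field $K\subset k$, and
that any embedding $\sigma:K\to\CC$ makes all of them positive. Since
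$|\one|^2=1$, we get $\sigma(\dim(\mC))\ge1$, with equality only when $\one$
is the sole simple object. In particular $\dim(\mC)\ne0$. If $k=\CC$, take
$\sigma$ to be the inclusion. \qed

\begin{example}
If $\mC$ is spherical, we may take $d_X=\dim(X)$. Then the two pairings are
the spherical traces of $gf$ and $fg$, so $T=1$ and $M_X$ is the fusion
matrix. Other square roots produce signs. For the Yang--Lee category, with
$XX\cong\one\oplus X$ and the positive roots $d_\one=1$,
$d_X=(\sqrt5-1)/2$, one gets
$M_X=\left(\begin{smallmatrix}0&1\\1&-1\end{smallmatrix}\right)$.
\end{example}

\subsection{Proof of Proposition \ref{four}}\label{pffour}

For $c:A\to B$ and $b:B\to A^{**}$ we have $\Tr_B(c^{**}b)=\Tr_A(bc)$, since
both sides equal $\ev_{A^*}(b\otimes c^*)\coev_B$. For simple $X$, the
morphism $a_X$ is determined by the condition $\Tr_X(a_X)=d_X$. So the $a_X$
are compatible with isomorphisms of simple objects, and they extend to an
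isomorphism of linear functors $a:\Id\to **$.

For simple $X,Y$, write $a_X\otimes a_Y=a_{XY}w$ with $w\in\End(XY)$. For
any $h\in\End(XY)$, formulas \eqref{loops} and \eqref{closures} give
\begin{align*}
\Tr_{XY}(a_{XY}wh)
&=\ev'_X(1\otimes\ev'_Y\otimes1)(h\otimes 1_{Y^*X^*})
  (1\otimes\coev_Y\otimes 1)\coev_X\\
&=d_Xd_Y\,\varphi(h).
\end{align*}
Therefore, for simple $Z$ and $f:Z\to XY$, $g:XY\to Z$,
\[
[f,g]=\Tr_{XY}\big((wf)^{**}a_Zg\big)=\Tr_Z(a_Zgwf)=\la wf,g\ra .
\]
Thus $Tf=wf$, and $w^2=1$ by Corollary \ref{invol}. Put
$\delta_A=(a_A)^{**}a_A$. By naturality of $a$,
\[
\delta_X\otimes\delta_Y=(a_{XY})^{**}w^{**}a_{XY}w=\delta_{XY}w^2
=\delta_{XY}.
\]
Also $\delta_\one=d_\one^2=1$. So $\delta:\Id\to ****$ is an isomorphism of
tensor functors. \qed

\subsection{Positive characteristic}

Section 3 and the proof of Proposition \ref{four} are valid over any
algebraically closed field. So are \eqref{product} and \eqref{symm}, with
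$m_{XY}^Z$ lying in the prime field. Characteristic zero is used only to
pass from these identities to positivity, and there it is needed: the
category of $\mathbb Z/p\mathbb Z$-graded vector spaces has global dimension
$p$.

\begin{thebibliography}{EGNO}

\bibitem[B1]{B1} B.~Bartlett, \emph{On unitary 2-representations of finite
groups and topological quantum field theory}, Ph.D. thesis,
arXiv:0901.3975, Section 6.3.

\bibitem[B2]{B2} B.~Bartlett, \emph{Fusion categories via string diagrams},
Commun. Contemp. Math. \textbf{18} (2016); arXiv:1502.02882.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik,
\emph{Tensor categories}, Mathematical Surveys and Monographs \textbf{205},
Amer. Math. Soc., 2015.

\bibitem[ENO1]{ENO1} P.~Etingof, D.~Nikshych, and V.~Ostrik, \emph{On fusion
categories}, Ann. of Math. \textbf{162} (2005), 581--642;
arXiv:math/0203060.

\bibitem[ENO2]{ENO2} P.~Etingof, D.~Nikshych, and V.~Ostrik, \emph{An
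analogue of Radford's $S^4$-formula for finite tensor categories}, Int.
Math. Res. Not. (2004), no.~54, 2915--2933; arXiv:math/0404504.

\bibitem[FG]{FG} J.~Fuchs and T.~Gr{\o}sfjeld, \emph{Tetrahedral symmetry of
$6j$-symbols in fusion categories}, arXiv:2106.16186.

\bibitem[HH]{HH} T.~Hagge and S.-M.~Hong, \emph{Some non-braided fusion
categories of rank three}, Commun. Contemp. Math. \textbf{11} (2009),
615--637; arXiv:0704.0208.

\bibitem[LR]{LR} R.~Longo and J.~E.~Roberts, \emph{A theory of dimension},
$K$-Theory \textbf{11} (1997), 103--159.

\bibitem[Mu]{Mu} M.~M\"uger, \emph{From subfactors to categories and
topology I. Frobenius algebras in and Morita equivalence of tensor
categories}, J. Pure Appl. Algebra \textbf{180} (2003), 81--157;
arXiv:math/0111204.

\end{thebibliography}

\end{document}
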